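\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sJ}{\mathsf{J}}
\DeclareMathOperator{\ch}{ch}

\newcommand{\Sec}[1]{\par\vspace{18pt}\noindent{\bf #1}\par\nopagebreak}
\newcommand{\Sub}[2]{\par\vspace{10pt}\noindent #1. {\em #2}\par
\nopagebreak\vspace{10pt}}

\begin{document}
\baselineskip=16pt

\begin{center}
{\bf The Faber-Zagier relations via Wick's formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}


\vspace{20pt}

We give a short proof of all the Faber-Zagier relations in the Chow ring
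of the moduli space $\M_g$ of nonsingular curves. The relations were
first established by Pandharipande and Pixton \cite{PP1,PP2} by virtual
localization on the moduli space of stable quotients. The argument here
uses neither virtual classes nor cohomological field theories, and no
spaces appear beyond the fiber powers of the universal curve. The
geometric input, Theorem 1, is a known vanishing which we reprove in a
few lines from Grothendieck-Riemann-Roch. The Faber-Zagier relations are
stated in Theorem 2. By Wick's formula, their generating series is a sum
over graphs with the diagonal class on every edge (Proposition 1). After
the diagonal is replaced by its middle K\"unneth component, only graphs
with at most $g$ edges remain (Proposition 2). In the Faber-Zagier range,
an integration by parts shows that each of these has coefficient $0$.

\Sec{A. A Chern class vanishing}

\Sub{I}{The class $P$}

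Let $g\geq 2$. We work over $\mathbb{C}$, and Chow groups have
$\Q$-coefficients. Denote by
$$\pi:\C\rightarrow \M_g\ , \qquad \pi^n:\C^n\rightarrow \M_g$$
the universal curve and its fiber powers. Let $\psi\in A^1(\C)$ be the
cotangent line class. The classes
$$\kappa_r=\pi_*(\psi^{r+1})\ , \qquad \kappa_0=2g-2\ ,$$
generate the tautological ring $R^*(\M_g)\subset A^*(\M_g)$. Pull-backs
from $\M_g$ are suppressed in the notation.

For $v\in A^*(\C)$, let $v_i\in A^*(\C^n)$ be the pull-back from the
$i^{th}$ factor. For a symmetric class $Q\in A^1(\C^2)$, let $Q_{ij}$ be
the pull-back along the map $\C^n\rightarrow\C^2$ given by the $i^{th}$
and $j^{th}$ points. We allow $i=j$. For example, the diagonal $\Delta$
satisfies $\Delta_{ii}=-\psi_i$.

The divisor class
$$\eta=\frac{\psi}{2g-2}-\frac{\kappa_1}{2(2g-2)^2}\ \in A^1(\C)$$
is normalized so that
\begin{equation}\label{eta}
\pi_*(1)=0\ ,\qquad \pi_*(\eta)=1\ ,\qquad \pi_*(\eta^2)=0\ .
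\end{equation}
Define
$$P=\Delta-\eta_1-\eta_2\ \in A^1(\C^2)\ .$$
The class $P$ is the projector onto $H^1$ of the curve used in
{\em Tautological classes with twisted coefficients} \cite{PTY}. In
cohomology, the associated calculus of graphs goes back to Kawazumi and
Morita \cite{KM}. We need only four standard formulas.

\begin{Lemma}\label{push}
Let $\rho:\C^{n+1}\rightarrow\C^n$ forget an extra point labelled $0$.
For $1\leq i,j\leq n$, not necessarily distinct,
$$\rho_*(P_{0i})=0\ ,\qquad \rho_*(\eta_0P_{0i})=0\ ,$$
$$\rho_*(P_{0i}P_{0j})=P_{ij}\ ,\qquad \rho_*(P_{00})=-2g\ .$$
\end{Lemma}

\begin{proof}
The divisor $\Delta_{0j}$ is a section of $\rho$, so multiplying by
$\Delta_{0j}$ and pushing forward replaces the index $0$ by $j$. By
\eqref{eta}, the first two classes are $1-1-0$ and $\eta_i-0-\eta_i$.
Their vanishing gives
$$\rho_*(P_{0i}P_{0j})=\rho_*(P_{0i}\Delta_{0j})=P_{ij}\ .$$
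The last class is $\pi_*(-\psi-2\eta)=-2g$.
\end{proof}

\Sub{II}{Riemann-Roch}

\begin{Theorem}\label{theta}
For $n\geq 1$, the identity
$$\Big(\sum_{i,j=1}^n P_{ij}\,u_iu_j\Big)^{g+1}=0$$
holds in the polynomial ring $A^*(\C^n)[u_1,\ldots,u_n]$.
\end{Theorem}

\begin{proof}
It is enough to treat integer values of the $u_i$. Let
$$\xi=\sum_{i=1}^n u_iP_{0i}\ \in A^1(\C^{n+1})\ .$$
By Lemma \ref{push}, $\rho_*(\xi)=0$ and
$\rho_*(\xi^2)=\sum_{i,j} P_{ij}u_iu_j$. The claim is homogeneous in the
$u_i$, so we may clear denominators and assume $\xi=c_1(M)$ for a line
bundle $M$. The degree of $M$ on the fibers of $\rho$ is $0$.

For every integer $N$, the line bundle
$M^{\otimes N}\big((2g-1)\Delta_{01}\big)$ has fiber degree $2g-1$.
Hence its $R^1\rho_*$ vanishes, and its direct image is a vector bundle
$\V_N$ of rank $g$. In particular,
$$c_{g+1}(\V_N)=0\ .$$
By Grothendieck-Riemann-Roch,
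$$\ch(\V_N)=\rho_*\left(\exp(N\xi)\cdot\exp\big((2g-1)\Delta_{01}\big)
\cdot\frac{\psi_0}{\exp(\psi_0)-1}\right).$$
So $\ch_k(\V_N)$ is a polynomial in $N$ of degree at most $k+1$, and the
$N^2$ coefficient of $\ch_1(\V_N)$ is $\frac12\rho_*(\xi^2)$.

By Newton's identities, $c_{g+1}$ is the sum of $\ch_1^{g+1}/(g+1)!$ and
a linear combination of products $\ch_{k_1}\cdots\ch_{k_s}$ with
$\sum k_i=g+1$ and $s\leq g$. These products have degree at most $2g+1$
in $N$. The $N^{2g+2}$ coefficient of the zero polynomial
$c_{g+1}(\V_N)$ is therefore
$\big(\frac12\rho_*(\xi^2)\big)^{g+1}/(g+1)!$.
\end{proof}

Theorem \ref{theta} is the Abel-Jacobi pull-back of the relation
$\theta^{g+1}=0$ on the universal Jacobian, which is usually deduced from
the work of Deninger and Murre \cite{DM}. Its use as a source of $\kappa$
relations began with Morita \cite{Mor1} and was developed by
Randal-Williams in {\em Relations among tautological classes revisited}
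\cite{RW}. The device of applying Riemann-Roch to all powers of a line
bundle appears in {\em Cycle relations on Jacobian varieties} \cite{GK}.

\Sec{B. Wick brackets}

\Sub{I}{Definition}

Let $Q\in A^1(\C^2)$ be symmetric, and let
$f_1,\ldots,f_n\in A^*(\C)[x]$. Write $f_i(x_i)$ for the polynomial
obtained from $f_i$ by pulling back the coefficients from the $i^{th}$
factor of $\C^n$ and renaming the variable. With
$\partial_i=\partial/\partial x_i$, define
$$\langle f_1,\ldots,f_n\rangle_Q=
\pi^n_*\left(\exp\Big(\frac12\sum_{i,j=1}^nQ_{ij}\,\partial_i\partial_j\Big)
\prod_{i=1}^n f_i(x_i)\,\bigg|_{x_1=\cdots=x_n=0}\right).$$
The bracket takes values in $A^*(\M_g)$ and is symmetric and multilinear.
The empty bracket is $1$. Variables other than $x$ will be treated as
scalars.

For monomial entries $f_i=v^{(i)}x^{d_i}$, the derivatives are evaluated
by Wick's formula. Attach $d_i$ labelled half-edges to a vertex $i$. A
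pairing of all the half-edges yields a graph on the vertices
$1,\ldots,n$, with loops allowed, and
\begin{equation}\label{wick}
\langle f_1,\ldots,f_n\rangle_Q=\sum_{\text{pairings}}
\pi^n_*\Big(\prod_{i=1}^n v^{(i)}_i\prod_{\text{edges }ij}Q_{ij}\Big)\ .
\end{equation}
The sum is empty unless $e=\frac12\sum d_i$ is an integer, and then every
graph has $e$ edges. If $v^{(i)}\in A^{c_i}(\C)$, the bracket has
codimension
\begin{equation}\label{codim}
r=\sum_{i=1}^n\Big(c_i+\frac{d_i}{2}-1\Big)\ .
\end{equation}

We will study the series
$$Z_Q(f)=\sum_{n=0}^\infty\frac{1}{n!}\,
\langle\,\underbrace{f,\ldots,f}_{n}\,\rangle_Q$$
for $Q=\Delta$ and $Q=P$. Convergence will be checked in each case.

\Sub{II}{Rules for $P$}

\begin{Lemma}\label{rules}
Let $F=(f_1,\ldots,f_n)$ be a list of monomials of total $x$ degree $2e$,
where $e\in\frac12\mathbb{Z}$.
\begin{enumerate}
\item[(i)] $\langle F\rangle_P=0$ unless $e\in\{0,1,\ldots,g\}$.
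\item[(ii)] $\langle f_0,F\rangle_P=0$ if $f_0$ is one of
$1,\ x,\ \eta x,\ \eta^2$.
\item[(iii)] $\langle \eta,F\rangle_P=\langle F\rangle_P$.
\item[(iv)] $\langle -\frac12x^2,F\rangle_P=(g-e)\,\langle F\rangle_P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Only the $e^{th}$ power of $\sum P_{ij}\partial_i\partial_j$ contributes
to $\langle F\rangle_P$, so (i) follows from Theorem \ref{theta} with
$u_i=\partial_i$.

For the other parts, label the new vertex by $0$ and push forward first
along $\rho$ in \eqref{wick}. Parts (ii) and (iii) are then given by
\eqref{eta} and the first two formulas of Lemma \ref{push}.

A pairing for $(x^2,F)$ is obtained from a unique pairing for $F$, either
by joining the two new half-edges to each other or by inserting the
vertex $0$ into one of the $e$ edges in one of $2$ ways. By the last two
formulas of Lemma \ref{push}, the loop multiplies the term of the pairing
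by $-2g$, and each insertion leaves the term unchanged. Hence
$\langle x^2,F\rangle_P=(2e-2g)\langle F\rangle_P$.
\end{proof}

\Sub{III}{From $\Delta$ to $P$}

The difference between $\Delta$ and $P$ is accounted for by two scalar
variables $a$ and $b$. Define a linear functional by
$$\sJ(H)=\exp(\partial_a\partial_b)\,H\,\big|_{a=b=0}\ ,\qquad
\sJ(a^ib^k)=k!\,\delta_{i,k}\ .$$

\begin{Lemma}\label{shift}
Let $\widetilde f_i(x)=f_i(x+a+b\eta)$. Then
$$\langle f_1,\ldots,f_n\rangle_\Delta=
\sJ\,\langle\widetilde f_1,\ldots,\widetilde f_n\rangle_P\ .$$
\end{Lemma}

\begin{proof}
Since $\Delta_{ij}=P_{ij}+\eta_i+\eta_j$ for all $i$ and $j$,
$$\frac12\sum_{i,j}\Delta_{ij}\,\partial_i\partial_j=
\frac12\sum_{i,j}P_{ij}\,\partial_i\partial_j+
\Big(\sum_i\partial_i\Big)\Big(\sum_j\eta_j\partial_j\Big)\ .$$
By the chain rule, the last term acts as $\partial_a\partial_b$ on
$\prod_if_i(x_i+a+b\eta_i)$ and on all of its derivatives. Apply the
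exponentials of both sides to this product, set $a$, $b$, and the $x_i$
to $0$, and push forward.
\end{proof}

For integers $k,m\geq0$, define the rational number
$$I(k,m)=\sJ\Big(\exp\big(-\tfrac12a^2b\big)\,b^k(1+a)^m\Big)\ .$$
Only the powers $(a^2b)^i$ with $i\leq k$ contribute, so the sum is
finite. Both the inequality and the parity condition of Faber and Zagier
will come from the next result.

\begin{Lemma}\label{parts}
If $m$ is odd and $0<m<2k$, then $I(k,m)=0$.
\end{Lemma}

\begin{proof}
The integration by parts formula $\sJ(bH)=\sJ(\partial_aH)$ is clear on
monomials. For $k,m\geq 1$, the choice
$H=\exp(-\frac12a^2b)\,b^{k-1}(1+a)^{m-1}$ yields
$$I(k,1)=0\ ,\qquad I(k,m)=(m-1)\,I(k-1,m-2)\quad\text{for } m\geq2\ .$$
The recursion preserves the parity of $m$ and the inequality $m<2k$, so
the Lemma follows by induction on $m$.
\end{proof}

\Sec{C. The relations of Faber-Zagier}

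\Sub{I}{Statement}

Let $\pp=\{p_1,p_3,p_4,p_6,p_7,\ldots\}$ contain one variable for each
positive integer $j\not\equiv2$ mod $3$. A partition $\sigma$ with such
parts has size $|\sigma|$, length $\ell(\sigma)$, and an associated
monomial $\pp^\sigma$. Set
$$\sA(t)=\sum_{i=0}^\infty\frac{(6i)!}{(3i)!(2i)!}\,t^i\ ,\qquad
\sB(t)=\sum_{i=0}^\infty\frac{(6i)!}{(3i)!(2i)!}\,\frac{6i+1}{6i-1}\,t^i\ ,$$
$$\alpha(t)=1+\sum_{i=1}^\infty p_{3i}\,t^i\ ,\qquad
\beta(t)=\sum_{i=0}^\infty p_{3i+1}\,t^i\ ,$$
and let
$$\Psi(t,\pp)=\alpha(t)\sA(t)+\beta(t)\sB(t)\ .$$
The series $\gamma$ is obtained by inserting $\kappa$ classes in the
logarithm of $\Psi$,
$$\log(\Psi)=\sum_\sigma\sum_{r=0}^\infty C^r(\sigma)\,t^r\pp^\sigma\ ,
\qquad
\gamma=\sum_\sigma\sum_{r=0}^\infty C^r(\sigma)\,\kappa_r\,t^r\pp^\sigma\ .$$

\begin{Theorem}\label{FZ}
Suppose $g-1+|\sigma|<3r$ and $g\equiv r+|\sigma|+1 \bmod 2$. Then the
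$t^r\pp^\sigma$ coefficient of $\exp(-\gamma)$ vanishes,
$$\big[\exp(-\gamma)\big]_{t^r\pp^\sigma}=0\ \in R^r(\M_g)\ .$$
\end{Theorem}

This is Theorem 5 of {\em Relations in the tautological ring} \cite{PP1}.
The proof there, completed in \cite{PP2}, passes from the stable quotient
relations through Ionel's series to a triangular change of generators.
Two further approaches are found in {\em Relations on
$\overline{\M}_{g,n}$ via $3$-spin structures} \cite{PPZ}, which works in
cohomology with Witten's class and Teleman's classification, and in
Janda's work \cite{Jan} on the equivariant Gromov-Witten theory of
$\mathbb{P}^1$. We use none of these results.

The closest precedents for our argument lie elsewhere. Morita, in
{\em Generators for the tautological algebra of the moduli space of
curves} \cite{Mor2}, obtained cohomological relations from sums over
trivalent graphs. Yin \cite{Yin} produced relations in Chow from the
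universal Jacobian. In {\em An action of the Polishchuk differential
operator via punctured surfaces} \cite{DT}, Drummond-Cole and Tavakol
derived the case $g=3r-1$, $\sigma=\emptyset$ of Theorem \ref{FZ} from the
universal Jacobian, also by means of trivalent graphs. We are not aware of
an earlier derivation of the full set of relations from Theorem
\ref{theta}.

\Sub{II}{Gaussian form of $\Psi$}

Let $\sE$ be the formal Gaussian expectation in $x$ with variance $\hbar$,
$$\sE(x^{2j})=(2j-1)!!\;\hbar^j\ ,\qquad \sE(x^{2j+1})=0\ .$$
Here $(2j-1)!!=\frac{(2j)!}{2^jj!}$ is the number of pairings of $2j$
objects. Expanding term by term, we find
\begin{eqnarray*}
\sE\Big(\exp\big(-\tfrac{x^3}{6\hbar}\big)\Big)&=&
\sum_{i=0}^\infty\frac{(6i-1)!!}{6^{2i}\,(2i)!}\,\hbar^i
\ =\ \sA\big(\tfrac{\hbar}{288}\big)\ ,\\
\sE\Big((1+x)\exp\big(-\tfrac{x^3}{6\hbar}\big)\Big)&=&
\sum_{i=0}^\infty\frac{(6i-1)!!}{6^{2i}\,(2i)!}
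\Big(1-\frac{12i}{6i-1}\Big)\hbar^i
\ =\ -\sB\big(\tfrac{\hbar}{288}\big)\ .
\end{eqnarray*}
These are the classical expansions of the Airy function and its
derivative, see \cite{BJP}. Define
$$L(\hbar,y)=\hbar\,\log\Big(\alpha\big(\tfrac{\hbar}{288}\big)
-y\,\beta\big(\tfrac{\hbar}{288}\big)\Big)\ \in\ \hbar\,\Q[\hbar,y][[\pp]]$$
and
$$f(\hbar,x)=-\frac{x^3}{6}+L(\hbar,1+x)\ .$$
The two expansions combine to give
\begin{equation}\label{gauss}
\sE\big(\exp(f/\hbar)\big)=\Psi\big(\tfrac{\hbar}{288},\pp\big)\ .
\end{equation}
There is no difficulty with convergence: after the substitution
$x=\hbar^{1/2}z$, all the series lie in $\Q[z][[\hbar^{1/2},\pp]]$, and
$\sE$ acts on the coefficients.

Apart from \eqref{gauss} and divisibility by $\hbar$, we will use a single
property of $L$. If $\hbar$, $y$, and $p_j$ are given the weights $3$,
$1$, and $-j$, then the argument of the logarithm has weight $0$. Hence
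$L$ is {\em homogeneous of weight $3$}.

\Sub{III}{Connection to the brackets}

Consider $Z_\Delta(f(-\psi,x))$. An entry $-x^3/6$ adds $\frac12$ to the
codimension \eqref{codim}. An entry taken from $L$ is divisible by $\psi$
and adds at least $0$. In the coefficient of $\pp^\sigma$, at most
$\ell(\sigma)$ entries are taken from $L$. So the $n^{th}$ term has
codimension at least $\frac12(n-\ell(\sigma))$, and only finitely many
terms are nonzero.

\begin{Proposition}\label{diag}
In $A^*(\M_g)[[\pp]]$, we have
$$Z_\Delta\big(f(-\psi,x)\big)=\exp(-\gamma)\,\big|_{t=-1/288}\ .$$
\end{Proposition}

\begin{proof}
Write $f=\sum_d\phi_d(\hbar)\,x^d$. A {\em diagram} $G$ consists of
vertices $1,\ldots,n$, valences $d_1,\ldots,d_n\geq0$, and a pairing of
the half-edges into $e$ edges. Let $w_G=\prod_i\phi_{d_i}(\hbar)$. Then
$$\sE\big(\exp(f/\hbar)\big)=\sum_G\frac{1}{n!}\,\hbar^{e-n}\,w_G\ ,$$
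and \eqref{wick} expresses $Z_\Delta(f(-\psi,x))$ as a sum over the same
diagrams. Apart from the factor $\frac1{n!}$, the term of $G$ in either
sum is the product of the terms of its connected components. By the
exponential formula, each sum is the exponential of its connected part.

Let $G$ be connected. The product of the classes $\Delta_{ij}$ over a
spanning tree is the class of the small diagonal $\C\subset\C^n$. Each of
the other $e-n+1$ edges, loop or not, restricts there to $-\psi$. The
connected part of $Z_\Delta(f(-\psi,x))$ is therefore
$$\pi_*\left(\sum_{G\text{ connected}}\frac1{n!}\,\hbar^{e-n+1}\,w_G\,
\bigg|_{\hbar=-\psi}\right)
=\pi_*\Big(-\psi\,\log\Psi\big(-\tfrac{\psi}{288},\pp\big)\Big)$$
by \eqref{gauss}. Since $\pi_*(\psi^{r+1})=\kappa_r$, the right side is
$-\gamma$ at $t=-\frac1{288}$.
\end{proof}

\Sec{D. The proof}

\Sub{I}{Expansion in $P$}

Define
$$h=-\frac{(x+b\eta)^3}{6}+L(-\psi,\,y+x+b\eta)\ \in\
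A^*(\C)[x,b,y][[\pp]]\ .$$
Every monomial of $(x+b\eta)^3$ adds at least $\frac12$ to the codimension
\eqref{codim}. Just as in Section C.III, the $\pp^\sigma$ coefficient of
$Z_P(h)$ is a sum of finitely many nonzero brackets of monomials. We sort
them by the number $e$ of edges and by the powers of $b$ and $y$,
$$Z_P(h)=\sum_\sigma\ \sum_{e,k,l\geq0}W^\sigma_{e,k,l}\;b^ky^l\,\pp^\sigma\ ,
\qquad W^\sigma_{e,k,l}\in A^*(\M_g)\ .$$
The classes $W^\sigma_{e,k,l}$ need not be computed. They vanish for $e>g$
by Lemma \ref{rules}(i), and their codimension is found by counting
weights.

Give $x$, $y$, $b$, and $p_j$ the weights $1$, $1$, $-2$, and $-j$, and
give $A^c(\C)$ the weight $3c$. Then $x+b\eta$ has weight $1$, so $h$ is
homogeneous of weight $3$. Suppose $n$ monomials of $h$, with coefficients
of total codimension $c$, contribute to $W^\sigma_{e,k,l}$. Adding their
weights, we obtain
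$$3c+2e-2k+l-|\sigma|=3n\ .$$
By \eqref{codim}, the bracket has codimension $r=c+e-n$. Hence
$W^\sigma_{e,k,l}$ is of pure codimension $r$, where
\begin{equation}\label{weight}
3r=e+2k-l+|\sigma|\ .
\end{equation}

\begin{Proposition}\label{expand}
For all $r$ and $\sigma$, we have
$$\big[\exp(-\gamma)\big]_{t^r\pp^\sigma}=
(-288)^r\sum_{e,k,l}I(k,\,l+g-e)\;W^\sigma_{e,k,l}$$
in $A^r(\M_g)$, where the sum is over the solutions of \eqref{weight}
with $0\leq e\leq g$ and $k,l\geq0$.
\end{Proposition}

\begin{proof}
Set $y=1+a$ in $h$. Expansion of the cubic term of $f$ gives
\begin{multline*}
f(-\psi,\,x+a+b\eta)=h-\frac{a}{2}\,x^2-\frac{a^2b}{2}\,\eta\\
-\Big(\frac{a^3}{6}+\frac{a^2}{2}\,x+ab\,\eta x+\frac{ab^2}{2}\,\eta^2\Big)\ .
\end{multline*}
Apply Lemma \ref{shift} to each term of $Z_\Delta(f(-\psi,x))$ and expand
by multilinearity. The four summands in parentheses contribute nothing by
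Lemma \ref{rules}(ii), and entries $\eta$ are removed by Lemma
\ref{rules}(iii). So $Z_\Delta(f(-\psi,x))$ equals
\begin{equation}\label{triple}
\sum_{i,j,n\geq0}\sJ\left(\frac{(-a^2b/2)^i}{i!}\cdot\frac{a^j}{j!\,n!}\,
\Big\langle\,\underbrace{-\tfrac12x^2,\ldots,-\tfrac12x^2}_{j}\,,\,
\underbrace{h,\ldots,h}_{n}\,\Big\rangle_P\right).
\end{equation}

Let $F$ be a list of $n$ monomials of $h$ with total $x$ degree $2e$.
Repeated use of Lemma \ref{rules}(iv) shows
$$\frac1{j!}\,\Big\langle\,
\underbrace{-\tfrac12x^2,\ldots,-\tfrac12x^2}_{j}\,,\,F\,\Big\rangle_P
=\binom{g-e}{j}\,\langle F\rangle_P\ .$$
Only integers $e\leq g$ contribute, by Lemma \ref{rules}(i). In the
$\pp^\sigma$ coefficient of \eqref{triple}, there are finitely many
nonzero $\langle F\rangle_P$, we have $j\leq g$, and $\sJ$ kills the terms
in which $i$ exceeds the $b$ degree of $\langle F\rangle_P$. The sum is
thus finite and may be taken in any order. Summation over $j$ produces the
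factor $(1+a)^{g-e}$, and summation over $i$ produces
$\exp(-\frac12a^2b)$. The $\pp^\sigma$ coefficient of \eqref{triple} is
therefore
$$\sum_{e=0}^g\ \sum_{k,l\geq0}
\sJ\Big(\exp\big(-\tfrac12a^2b\big)\,b^k\,(1+a)^{l+g-e}\Big)\,
W^\sigma_{e,k,l}\ .$$
By Proposition \ref{diag}, its codimension $r$ part is
$(-288)^{-r}\big[\exp(-\gamma)\big]_{t^r\pp^\sigma}$.
\end{proof}

\Sub{II}{The vanishing}

\begin{proof}[Proof of Theorem \ref{FZ}]
The two hypotheses say exactly that
$$s=3r-g-|\sigma|$$
is a positive odd integer. Consider any term of the sum in Proposition
\ref{expand}, and let $m=l+g-e$. Since $e\leq g$, we have $m\geq0$. By
\eqref{weight},
$$m=2k-s\ .$$
So $m$ is odd and $0<m<2k$. By Lemma \ref{parts}, $I(k,m)=0$. Every term
of the sum vanishes.
\end{proof}

\Sub{III}{An example}

Let $\sigma=\emptyset$ and $r=1$. Then $l=0$, and \eqref{weight} has the
solutions $(e,k)=(3,0)$ and $(1,1)$. Using
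$\pi_*(\psi\eta)=\frac{\kappa_1}{4(g-1)}$, we compute
\begin{eqnarray*}
W^\emptyset_{3,0,0}&=&\frac1{72}\,\langle x^3,x^3\rangle_P
\ =\ \frac1{12}\,\pi^2_*(P_{12}^3)\ =\ \frac{2g+1}{24(g-1)}\,\kappa_1\ ,\\
W^\emptyset_{1,1,0}&=&-\frac12\,\langle\eta x^2\rangle_P
\ =\ \frac{1}{8(g-1)}\,\kappa_1\ .
\end{eqnarray*}
We have $I(0,m)=1$ and $I(1,g-1)=g-2$. For $g\geq3$, Proposition
\ref{expand} reads
$$\big[\exp(-\gamma)\big]_{t^1}=-288\left(\frac{2g+1}{24(g-1)}
+\frac{g-2}{8(g-1)}\right)\kappa_1=-60\,\kappa_1\ ,$$
in agreement with $\sA=1+60t+\ldots\ $. For $g=2$, the first class has
too many edges and the second has coefficient $0$. We recover Mumford's
relation $\kappa_1=0$ on $\M_2$.

\Sub{IV}{Remarks}

Theorem \ref{theta} enters the proof only through the bound $e\leq g$,
which makes $(1+a)^{g-e}$ a polynomial. All the other steps are formal
manipulations of diagonal and cotangent line classes.

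The methods of \cite{Jan,PP2,PPZ} also extend the relations over
$\overline{\M}_g$ with tautological boundary terms. Such an extension is
not part of Theorem \ref{FZ}, and our argument does not address it.

\end{document}
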